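\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ho}{\mathcal H_0}
\newcommand{\Ht}{\tilde{\mathcal H}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{A disordered ground state as a mid-spectrum eigenstate of many parent Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work indicates that the ground state of the random-field Heisenberg chain has high energy and small energy variance in parent Hamiltonians of the same form. However, a variance that decays as a power of the length $L$ cannot resolve exponentially close levels. We prove a stronger statement. At large fixed disorder $h$, the ground state has overlap tending to one with a single exact mid-spectrum eigenstate of each of $2^{L^\theta}$ explicit parents, where $\theta$ can approach $1$ as $h$ grows. These parents have field steps of order $hL$. We also construct parents with bounded fields, at a prescribed energy density, whose variance is $L^{-\log_2h+O(1)}$, and we show that no choice of fields improves this exponent by more than a constant. The proofs assume neither localization nor level statistics. They use an inverse-polynomial bound on the many-body gap, which we establish for every $h>0$.
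\end{abstract}

\maketitle

\noindent\textit{Introduction.} Strong disorder can give the excited eigenstates of an interacting chain the low entanglement of a ground state (GS). This is a central feature of many-body localization (MBL)~\cite{review}, and Dupont and Laflorencie~\cite{DL} turned it into a construction. They applied the covariance-matrix method~\cite{QR,CC} to the GS of random-field Heisenberg chains with $L\le256$ sites. They found parent Hamiltonians, differing from the original by nearly piecewise constant fields, in which this state has high energy and small variance. The relevant eigenvalue of the covariance matrix decayed as $L^{-\alpha}$, with $\alpha$ between $2.15$ and $2.6$ for disorder $1\le h\le10$.

Dupont, Mac\'e and Laflorencie~\cite{DML} traced the effect to rare polarized regions that almost break the chain; see also Refs.~\cite{LLM,CL}. Their free-fermion toy model and their numerics suggest that $\alpha$ grows as $\log_2h$. Tang, Swain \textit{et al.}~\cite{Tang} extended the method to two dimensions. They stressed that a small variance does not imply closeness to one eigenstate, and tested the overlap by exact diagonalization of small systems. These findings are numerical or heuristic. Rigorous MBL results do not settle them, since they assume limited level attraction or heavy-tailed couplings~\cite{Imbrie,Borgnia}, or concern the bottom of a ferromagnetic spectrum~\cite{EK}.

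Here we ask whether the decay persists for $L\to\infty$, how fast it can be, and whether the GS approaches a single excited eigenstate. We answer these questions for the interacting chain at strong disorder. The rare-region mechanism and the prediction $\log_2h$ come from Ref.~\cite{DML}. To our knowledge, the theorems below are new.

The model is the open spin-$1/2$ chain
\begin{equation}
\Ho=\sum_{j=1}^{L-1}\mathbf S_j\cdot\mathbf S_{j+1}+\sum_{j=1}^Lh_jS^z_j ,
\end{equation}
with $L$ even and independent $h_j$ uniform in $[-h,h]$. In the sector $S^z_{\rm tot}=0$ it has a unique GS $|\Psi_0\rangle$, of energy $E_0$. ``With high probability'' (w.h.p.) means with probability tending to one as $L\to\infty$ at fixed $h$. An overline denotes the disorder average, and $\eta>0$ is an arbitrarily small constant. All proofs are in the Supplemental material.

\medskip
\noindent\textit{Covariance matrix and its decay exponent.} A vector $\boldsymbol p=(\tilde J,\tilde h_1,\dots,\tilde h_L)$ defines a candidate parent $\Ht=\tilde J\sum_j\mathbf S_j\cdot\mathbf S_{j+1}+\sum_j\tilde h_jS_j^z$. Its variance in $|\Psi_0\rangle$ is a quadratic form $\sigma^2=\boldsymbol p^T\mathsf C\boldsymbol p$. The covariance matrix $\mathsf C$ has eigenvalues $0=e_1=e_2\le e_3\le\dots$, the two zeros coming from $\Ho$ and $S^z_{\rm tot}$. Define
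\begin{equation}
\gamma_-=\frac{\frac{2h-3}{2h-4}\ln(2h-3)-1}{\ln[2h/(h-2)]},\qquad
\gamma_+=\frac{\ln(4h+11)}{\ln[2h/(h+7)]},\qquad
\kappa=\max\Bigl\{\frac{\gamma_-}2-1,\ \min(\gamma_-,2\gamma_--8)\Bigr\}.
\end{equation}
The exponent $\gamma_-$ is positive and increasing for $h>2$. It exceeds $2.19$, $4.08$ and $8.14$ at $h=10$, $30$ and $400$. Hence $\kappa>0$ for $h\ge10$, and $\kappa=\gamma_-$ for $h\ge400$. As $h\to\infty$,
\begin{equation}
\gamma_-=\log_2(2h/e)+o(1),\qquad \gamma_+=\log_2(4h)+o(1).
\end{equation}

\begin{theorem}\label{t:cov}
Fix $k\ge3$. If $h>2$, then $\overline{e_k}\le L^{-\gamma_-+\eta}$ for large $L$. If $h\ge10$, then w.h.p.
\begin{equation}
L^{-1-\gamma_+-\eta}\le e_k\le L^{-1-\kappa+\eta}.
\end{equation}
\end{theorem}

Thus $\alpha=\log_2h+O(1)$, for both the typical and the average eigenvalue. More precisely, for large $h$ the ratio $-\ln e_k/\ln L$ lies w.h.p.\ between $\log_2h+0.55$ and $\log_2h+3.01$.

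\medskip
\noindent\textit{Parent Hamiltonians at high energy.} The position of an energy $E$ in the spectrum of $\Ht$ is $\epsilon=(E-E_{\min})/(E_{\max}-E_{\min})$. For $|\Psi_0\rangle$ we take $E=\langle\Ht\rangle$. We cut the chain into intervals, called plateaus, at the centers of long runs of strong fields of one sign. For a union $D$ of plateaus and a step height $W$, set
\begin{equation}
\Ht_{D,W}=\Ho+W\sum_{i\in D}S_i^z .
\end{equation}
Steps that do not grow with $L$ already reach any energy density below the center.

\begin{theorem}\label{t:bounded}
Let $h\ge10$ and $0<\epsilon_0<1/2$. W.h.p.\ there are $D$ and $0<W\le8(h+1)/(\frac12-\epsilon_0)$ such that, in $\Ht_{D,W}$, the state $|\Psi_0\rangle$ has
\begin{equation}
\epsilon=\epsilon_0,\qquad \sigma^2\le L^{-\kappa+\eta}.
\end{equation}
Conversely, w.h.p.\ every $\Ht$ with $\tilde J=1$ and arbitrary fields satisfies $\sigma^2\ge\epsilon^2L^{-\gamma_+-\eta}$.
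\end{theorem}

Changing $\Ht$ into $-\Ht$ covers the upper half of the spectrum. The converse shows that, at nonzero energy density, $\sigma$ can never reach the exponentially small mean level spacing. Closeness to a single eigenstate therefore needs a different argument, which gives our main result.

\begin{theorem}\label{t:exact}
Let $h\ge30$, and let $\theta>0$ be such that $\beta=\gamma_--4-\theta(\gamma_-+1)>0$. W.h.p.\ the chain can be cut into $\lceil L^\theta\rceil+1$ plateaus with the following property. For every union $D$ of plateaus and every $W\ge2(h+1)L$, the Hamiltonian $\Ht_{D,W}$ has a nondegenerate eigenstate $|\tilde\Psi\rangle$ with
\begin{equation}
|\langle\tilde\Psi|\Psi_0\rangle|^2\ge1-L^{-\beta+\eta}.
\end{equation}
For all but a vanishing fraction of the sets $D$, this eigenstate lies at $\epsilon=\frac12+o(1)$ and has $2^{L-o(L)}$ levels on each side of it.
\end{theorem}

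A large $W$ alone would not give this. It makes the magnetization of $D$ almost sharp in every eigenstate, so the cuts must be placed where that magnetization hardly fluctuates in $|\Psi_0\rangle$. Even then, the relevant band contains $2^{L-o(L)}$ levels, and one of them has to be singled out.

\medskip
\noindent\textit{Structure of the parent fields.} The steps of a good parent cannot be placed freely. Let $r_j$ be the smallest $r$ such that the sites of the chain in $[j-r+1,j+r]$ carry both a field $\ge7$ and a field $\le-7$.

\begin{theorem}\label{t:rigid}
Let $h\ge10$ and $\Lambda=4h+11$. W.h.p., for every $\Ht$ and every bond $j$, the shifts $v_i=\tilde h_i-\tilde Jh_i$ obey
\begin{equation}
|v_{j+1}-v_j|\le\sqrt2\,\sigma\,\Lambda^{\,r_j+1+\log_4(8r_j)} .
\end{equation}
\end{theorem}

At a typical bond $r_j$ is of order one, and the shift is constant up to $O(\sigma)$. A step of order one requires a region of length at least of order $\ln(1/\sigma)/\ln h$ in which strong fields of one sign are absent. This accounts for the plateaus observed in Refs.~\cite{DL,DML}.

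\medskip
\noindent\textit{Gap above the ground state.} Even a very weak link could transfer magnetization if the two sides were in resonance. We control resonances with the following estimate.

\begin{theorem}\label{t:gap}
Let $\Delta$ be the gap of $\Ho$ in the sector $S^z_{\rm tot}=0$. For all $h>0$, all even $L$ and all $\delta>0$,
\begin{equation}
\mathbb P(\Delta\le\delta)\le\frac{L^4\delta}{2h}.
\end{equation}
\end{theorem}

This is an analogue of the isolation lemma~\cite{MVV} and of Wegner's estimate~\cite{Wegner}. Unlike recent Lee--Yang gap bounds~\cite{LY}, it allows fields of random sign. The difficulty is that two nearly degenerate quantum states might have the same magnetization profile, so that random fields would not split them. We exclude this by a monotonicity property of the antiferromagnetic chain: a small gap always produces two low-energy states whose dipole moments differ by at least one.

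\medskip
\noindent\textit{Discussion and conclusions.} At strong disorder, the correspondence proposed in Ref.~\cite{DL} holds for $L\to\infty$ at the level of state vectors, and for a stretched-exponential number of parents. The best possible variance exponent is determined up to a constant independent of $h$.

The results have several limits. The thresholds on $h$ come from our estimates, and for $h\le2$ we prove only the gap bound. Theorem~\ref{t:exact} concerns explicit parents with steps of order $hL$. We have not proved it for bounded steps, or for the particular eigenvector of $\mathsf C$ used in Ref.~\cite{DL}. Finally, we do not show that the parents are MBL. A unitary that conserves the magnetization of each plateau cannot lower the energy of $|\Psi_0\rangle$ in $\Ht_{D,W}$. In this sense the state remains locally a GS, and it need not resemble its neighbors in the spectrum.

\section*{Supplemental material}

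\noindent\textbf{(i) Conventions}

Put $n_i=S_i^z+\frac12$, $N=L/2$, $N_D=\sum_{i\in D}n_i$ and $Q_j=\sum_{i\le j}n_i$. Rotate every second spin by $\pi$ about the $z$ axis, and let $b_i$ be the lowering operator at site $i$. Then
\[
\Ho=U-\tfrac12\sum_jX_j,\qquad X_j=b_j^\dagger b_{j+1}+b_{j+1}^\dagger b_j ,
\]
where $U=\sum_jS^z_jS^z_{j+1}+\sum_jh_jS_j^z$ is diagonal. By the Perron--Frobenius theorem, the GS is a strictly positive function $\psi(x)$ of the configuration $x$. Brackets $\langle\cdot\rangle$ and $\Var$ refer to this state. The operator $A=\Ho-E_0$ satisfies $0\le A\le B:=(h+1)L$.

For any real function $F$, the equation $A\psi=0$ gives
\begin{equation}\label{gs}
\langle F\psi,AF\psi\rangle=\tfrac12\sum_{\{x,y\}}\psi(x)\psi(y)\,[F(x)-F(y)]^2 ,
\end{equation}
where the sum is over unordered pairs related by one nearest-neighbor exchange. With $v_i=\tilde h_i-\tilde Jh_i$, summation by parts gives
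\begin{equation}\label{parts}
\sigma^2=\Var\sum_{j=1}^{L-1}(v_j-v_{j+1})Q_j .
\end{equation}
Finally, let $E(n)$ be the lowest energy with $n$ up spins, and put $\mu_-=E(N)-E(N-1)$ and $\mu_+=E(N+1)-E(N)$.

\medskip
\noindent\textbf{(ii) Monotonicity and the gap}

Identify a configuration with its heights $(Q_0,\dots,Q_L)$, where $Q_0=0$. These form a finite distributive lattice under the pointwise minimum $\wedge$ and maximum $\vee$. For nonnegative functions, write $f\preceq g$ if $f(x)g(y)\le f(x\wedge y)g(x\vee y)$ for all $x,y$. We use two classical results on such lattices.
\begin{itemize}
\item The four functions theorem~\cite{AD}: if $f_1,\dots,f_4\ge0$ and $f_1(x)f_2(y)\le f_3(x\wedge y)f_4(x\vee y)$ for all $x,y$, then $\sum f_1\sum f_2\le\sum f_3\sum f_4$.
\item The FKG inequality~\cite{FKG}: under a probability $w$ with $w\preceq w$, increasing functions have nonnegative covariance.
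\end{itemize}
The next lemma adapts three known ideas: height monotonicity in the six-vertex model~\cite{sixv}, composition of totally positive kernels~\cite{KR}, and increasing eigenfunctions of monotone Markov chains~\cite{Nacu}.

\begin{lemma}\label{l:mono}
For arbitrary fields: (a) $\psi^2\preceq\psi^2$; (b) some first excited state has the form $f\psi$ with $f$ real and increasing; (c) $\mu_-\le\mu_+$.
\end{lemma}

\noindent\textit{Proof.} Call a kernel $K\ge0$ admissible if $K\preceq K$ as a function on the product lattice. Such a kernel maps $f\preceq g$ to $Kf\preceq Kg$. To see this, apply the four functions theorem to $K(x,\cdot)f$, $K(y,\cdot)g$, $K(x\wedge y,\cdot)f$ and $K(x\vee y,\cdot)g$.

A convex function $u$ of a difference of two coordinates satisfies $u(x\wedge y)+u(x\vee y)\le u(x)+u(y)$. Now
\[
S_j^zS_{j+1}^z=\tfrac12(Q_{j+1}-Q_{j-1}-1)^2-\tfrac14 ,
\]
and the field term is linear in the heights. So the diagonal kernel $e^{-\tau U}$ is admissible. The kernel of $1+\tau X_j/2$ equals $(\tau/2)^{|Q_j-Q_j'|}$ on the sublattice where all other heights agree, and vanishes elsewhere. It is admissible for $0<\tau\le2$. By the Trotter formula, $e^{-t\Ho}$ preserves $\preceq$.

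(a) Start from $1\preceq1$ and let $t\to\infty$. This gives $\psi\preceq\psi$.

(b) If $F\ge0$ is increasing, then $\psi\preceq F\psi$, hence $\psi\preceq e^{-tA}F\psi$. Taking $x\ge y$ in the definition shows that $F_t=\psi^{-1}e^{-tA}F\psi$ is increasing. The indicators of the sets $\{x:x\ge y\}$ span all functions. We may therefore choose $F$ so that $F\psi$ has a nonzero component in the first excited eigenspace. Then $f=\lim_{t\to\infty}e^{t\Delta}(F_t-\langle F\rangle)$ has the required properties.

(c) Enlarge the lattice by allowing $Q_0\in\{0,1\}$ and $Q_L\in\{N,N+1\}$. As before, $g=e^{-t\Ho}1$ satisfies $g\preceq g$. Apply the four functions theorem to the restrictions of $g$ to $(Q_0,Q_L)=(0,N+1)$, $(1,N)$, $(0,N)$ and $(1,N+1)$. This gives $Z_{N+1}Z_{N-1}\le Z_N^2$, where $Z_n=\langle1,e^{-t\Ho}1\rangle$ in the sector with $n$ up spins. Let $t\to\infty$. \hfill$\square$

\medskip
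\noindent\textit{Proof of Theorem~\ref{t:gap}.} Let $f_\pm$ be the positive and negative parts of $f$, and put $u_\pm=f_\pm\psi$. Both vectors are nonzero, since $\langle f\rangle=0$. They have disjoint supports and $(A-\Delta)(u_+-u_-)=0$. Hence
\[
\langle u_\pm,(A-\Delta)u_\pm\rangle=\langle u_+,Au_-\rangle\le0 ,
\]
so both normalized states have energy at most $E_0+\Delta$. Denote their expectations by $\langle\cdot\rangle_\pm$.

Let $\Phi=\sum_{j=1}^{L-1}Q_j$. If $x<y$, then $\Phi(y)\ge\Phi(x)+1$. Therefore $G=\Phi-\mathbf 1_{f>0}$ is increasing. Since $f_+^2$ is increasing and $f_-^2$ is decreasing, FKG gives $\langle G\rangle_+\ge\langle G\rangle\ge\langle G\rangle_-$. That is,
\begin{equation}\label{dipole}
\langle\Phi\rangle_+-\langle\Phi\rangle_-\ge1 .
\end{equation}

The GS energy $E_\lambda$ of $\Ho+\lambda\Phi$ is concave in $\lambda$. Its derivative $\varphi(\lambda)$ is the GS expectation of $\Phi$. For $\lambda>0$, use $u_-$ as a trial state at $\lambda$ and $u_+$ at $-\lambda$. Concavity and Eq.~\eqref{dipole} give
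\[
\lambda[\varphi(\lambda)-\varphi(-\lambda)]\le E_\lambda+E_{-\lambda}-2E_0\le2\Delta-\lambda .
\]
Take $\lambda=4\delta$. The nonnegative quantity $\varphi(-\lambda)-\varphi(\lambda)$ is then at least $1/2$ whenever $\Delta\le\delta$.

Up to a constant, $\Phi=\sum_iw_iS_i^z$ with $w_i=(L+1)/2-i$. Thus $\varphi(\pm\lambda)$ are values of a single function at the fields $h_i\pm\lambda w_i$. That function ranges in an interval of length $L^2/4$. The two shifted laws have total variation distance at most $\sum_i\lambda|w_i|/h=\lambda L^2/(4h)$. Markov's inequality now gives
\[
\mathbb P(\Delta\le\delta)\le2\cdot\frac{L^2}4\cdot\frac{\delta L^2}h .\qquad\square
\]

In particular, $\Delta\ge L^{-4}/\ln L$ w.h.p.

\medskip
\noindent\textbf{(iii) Polarized regions}

For $\omega\ge0$, let $\mathcal P$ be the spectral projection of $A$ on $[0,\omega]$. Put $\nu_i=\|n_i\mathcal P\|=\|b_i\mathcal P\|\le1$ and $\nu_0=\nu_{L+1}=0$. We first prove an estimate of Agmon type~\cite{Agmon}:
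\begin{equation}\label{agmon}
2(h_i-\mu_--1-\omega)\,\nu_i\le\nu_{i-1}+\nu_{i+1}.
\end{equation}
We may assume that the coefficient on the left is positive. In a state with $n_i=1$, lowering spin $i$ reduces the energy by the expectation of $h_i+S^z_{i-1}+S^z_{i+1}$, and leaves an energy of at least $E(N-1)$. Hence $A_i=n_iAn_i\ge h_i-\mu_--1$ on the range of $n_i$. The operator $Y=n_i\mathcal P$ solves
\[
A_iY-YA\mathcal P=Z,\qquad Z=\tfrac12b_i^\dagger(b_{i-1}+b_{i+1})\mathcal P .
\]
So $Y=\int_0^\infty e^{-tA_i}Ze^{tA\mathcal P}\,dt$, and taking norms gives Eq.~\eqref{agmon}.

By Lemma~\ref{l:mono}(c), every sample has $\mu_-\le0$ or $\mu_+\ge0$. Reversing all spins and fields exchanges these two cases. It preserves the disorder law and the $e_k$, and it replaces $D$ by its complement in $\Ht_{D,W}$. In parts (iii)--(v) it therefore suffices to treat the samples with $\mu_-\le0$. Probabilities are not conditioned on this event.

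\begin{lemma}\label{l:cuts}
Fix $h>2$, $0<\gamma<\gamma_-$ and $0<\theta<1$. Let $1\le M\le\lceil L^\theta\rceil$ and $\ell=\lfloor L/(2M+1)\rfloor$. There is $\omega>0$, independent of $L$, such that the following holds outside an event of probability smaller than any power of $L$. There are bonds $j_1<\dots<j_M$ that cut the chain into plateaus of lengths between $\ell$ and $3\ell+3$ and, if $\mu_-\le0$, satisfy
\[
\nu_{j_k}^2,\ \nu_{j_k+1}^2\le\zeta:=\ell^{-\gamma}.
\]
\end{lemma}

\noindent\textit{Proof.} Let $p_-=\mathbb P(h_i\ge2+\omega)$, and let $m$ be the mean of $\ln(2h_i-3-2\omega)$ given $h_i\ge2+\omega$. As $\omega\to0$, the ratio $m/\ln(1/p_-)$ tends to $\gamma_-$. Choose $\omega>0$, $0<m'<m$ and $0<c<1$ with $cm'/\ln(1/p_-)>\gamma$. Put $r=\lfloor c\ln\ell/(2\ln(1/p_-))\rfloor$.

Call the window $[j-r+1,j+r]$ a barrier if all its fields are at least $2+\omega$, and the product of the numbers $2h_i-3-2\omega$ over each half is at least $e^{rm'}$. By the law of large numbers, for large $L$ this has probability at least $p_-^{2r}/2\ge\ell^{-c}/2$.

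Divide the chain into $2M+1$ intervals of length $\ell$ or $\ell+1$. In each even-numbered interval, fix $\lfloor\ell/2r\rfloor$ disjoint windows, and cut at the center of the rightmost one that is a barrier. For large $L$, the probability that one of these intervals has no barrier is at most $M\exp(-\ell^{(1-c)/2})$.

Inside a barrier, $\nu_{i-1}\le\nu_i$ and Eq.~\eqref{agmon} imply $\nu_{i+1}\ge(2h_i-3-2\omega)\nu_i\ge\nu_i$. If $\nu_j\le\nu_{j+1}$, induction to the right gives $1\ge\nu_{j+r+1}\ge e^{rm'}\nu_{j+1}$. Otherwise the same induction runs to the left. In both cases $\max(\nu_j,\nu_{j+1})^2\le e^{-2rm'}\le\ell^{-\gamma}$ for large $L$. \hfill$\square$

\medskip
\noindent\textbf{(iv) Upper bounds on the variance}

Use the cuts of Lemma~\ref{l:cuts}, with $\gamma$ as close to $\gamma_-$ as $\eta$ requires. Let $V=\sum_kg_kQ_{j_k}$ and $\xi=(V-\langle V\rangle)\psi$. The sum of $\psi(x)\psi(y)$ over the exchanges on a cut $j$ equals $\langle b_j^\dagger b_{j+1}\rangle\le\nu_j\nu_{j+1}\le\zeta$. By Eq.~\eqref{gs},
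\begin{equation}\label{m1}
\langle\xi,A\xi\rangle\le\tfrac12\zeta|g|^2,\qquad \Var V\le\frac{\zeta|g|^2}{2\Delta}.
\end{equation}

\begin{lemma}\label{l:var}
If $M\le\lceil\ln L\rceil$, then w.h.p.\ $\Var V\le L^{-\kappa+\eta}|g|^2$ for all $g$.
\end{lemma}

\noindent\textit{Proof.} We prove one bound for each entry of the maximum that defines $\kappa$.

For the first, note that $A\xi=\frac12\sum_kg_k(b_{j_k}^\dagger b_{j_k+1}-b_{j_k+1}^\dagger b_{j_k})\psi$. Since $\psi=\mathcal P\psi$, we get $\|\mathcal PA\xi\|\le\zeta\sum_k|g_k|$. Split $\xi$ into $(1-\mathcal P)\xi$ and $\mathcal P\xi$, and use Eq.~\eqref{m1} for the first part:
\[
\Var V\le\Bigl(\frac\zeta{2\omega}+\frac{M\zeta^2}{\Delta^2}\Bigr)|g|^2 .
\]
With Theorem~\ref{t:gap}, this gives the exponent $\min(\gamma_-,2\gamma_--8)$.

For the second, define $\chi(V)=\langle\xi,A^{-1}\xi\rangle$ for any diagonal $V$, the inverse being taken on $\psi^\perp$. For a fixed set $I$ of sites, first-order perturbation theory gives $\chi(N_I)=-\frac12\sum_{i\in I}\partial_{h_i}\langle N_I\rangle$. Integrate the $i$th term over $h_i$. This bounds the average of $\chi(N_I)$ by $|I|^2/(4h)$, whatever the fields outside $I$.

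Because we chose rightmost barriers, the event $j_k=j$ depends only on the fields to the right of site $j-r$. The bound therefore applies to $Q_{j-r}$ on this event. Since $\sqrt\chi$ is a seminorm,
\[
\chi(Q_j)\le2\chi(Q_{j-r})+2r\sum_{i=1}^L\chi(n_i).
\]
Hence $\chi(Q_{j_k})$, set to zero if the cut does not exist, has average at most $L^2/h$. W.h.p.\ all $M$ of these quantities are below $L^2\ln^2L$. The Cauchy--Schwarz inequality $\|\xi\|^4\le\langle\xi,A\xi\rangle\chi$ then gives $\Var Q_{j_k}\le\sqrt\zeta\,L\ln L$. Finally $\Var V\le M|g|^2\max_k\Var Q_{j_k}$, which gives the exponent $\gamma_-/2-1$. \hfill$\square$

\medskip
\noindent\textit{Upper bounds in Theorem~\ref{t:cov}.} We apply the min-max principle to two $k$-dimensional spaces of vectors $\boldsymbol p=(0,v)$.

First take $M=k$, and $v$ supported on the sites $j_1,\dots,j_k$. Then $\sigma^2\le k\zeta|v|^2$, so $e_k\le k\zeta$. On the exceptional event of Lemma~\ref{l:cuts}, any $k$ sites give $e_k\le k/4$. This proves the bound on $\overline{e_k}$.

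Next take $M=k-1$, and $v$ constant on each plateau. Its jumps $g$ satisfy $|g|^2\le4|v|^2/\ell$. Equation~\eqref{parts} and Lemma~\ref{l:var} give $e_k\le L^{-1-\kappa+\eta}$. \hfill$\square$

\medskip
\noindent\textit{Existence in Theorem~\ref{t:bounded}.} Suppose $M\to\infty$, and include each plateau in $D$ independently with probability $1/2$. Put $V=\sum_{i\in D}S_i^z$. Under this choice, $|D|$ and $\langle V\rangle$ have means $L/2$ and $0$, and variances $O(L^2/M)$. So all but a vanishing fraction of the sets $D$ satisfy
\begin{equation}\label{typ}
|D|=L/2+o(L),\qquad \langle V\rangle=o(L).
\end{equation}
For such $D$, the extreme values of $V$ are $\pm\Gamma$ with $\Gamma=\frac12\min(|D|,L-|D|)=L/4-o(L)$. The extreme eigenvalues of $A+WV$ are $-W\Gamma+a_1$ and $W\Gamma+a_2$, with $a_1,a_2\in[0,B]$. For $W\ge8(h+1)$ it follows that
\begin{equation}\label{eps}
\Bigl|\epsilon-\frac12\Bigr|=\frac{|W\langle V\rangle-(a_1+a_2)/2|}{2W\Gamma+a_2-a_1}\le\frac{4(h+1)}W+o(1).
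\end{equation}

Now take $M=\lceil\ln L\rceil$. The function $\epsilon(W)$ is continuous and vanishes at $W=0$. By Eq.~\eqref{eps}, it exceeds $\epsilon_0$ at $W=8(h+1)/(\frac12-\epsilon_0)$, so it equals $\epsilon_0$ in between. Up to a constant, $V=\sum_kg_kQ_{j_k}$ with $g_k\in\{0,\pm1\}$. Lemma~\ref{l:var} then bounds $\sigma^2=W^2\Var V$. \hfill$\square$

\medskip
\noindent\textbf{(v) Exact eigenstates}

\begin{lemma}\label{l:exact}
Let $P$ project on $N_D=q$, and let $\phi$ be a unit vector in its range, with $a=\langle\phi,A\phi\rangle$. If $W\ge2B$, then $\tilde A=A+W(N_D-q)$ has an eigenvalue $z\in[0,2a]$. Every unit eigenvector $u$ with this eigenvalue satisfies $\langle u,Au\rangle\le4a$.
\end{lemma}

\noindent\textit{Proof.} Let $P_-$ project on $N_D<q$, and let $d$ be its rank. Let $z$ be the $(d+1)$th lowest eigenvalue of $\tilde A$. The form of $\tilde A$ is nonnegative on the range of $1-P_-$, so $z\ge0$. For $y$ in the range of $P_-$ and any scalar $t$,
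\[
\langle y+t\phi,\tilde A(y+t\phi)\rangle\le(2B-W)\|y\|^2+2a|t|^2\le2a\|y+t\phi\|^2 .
\]
These vectors form a space of dimension $d+1$, so $z\le2a$.

Put $\mathcal E=\langle u,Au\rangle$, $y=P_-u$ and $T=W\langle y,(q-N_D)y\rangle\ge W\|y\|^2$. Pairing $\tilde Au=zu$ with $u$ gives $\mathcal E\le z+T$. Pairing it with $y$ gives
\[
T=\langle y,Au\rangle-z\|y\|^2\le\sqrt{B\mathcal E}\,\|y\|\le\sqrt{B\mathcal ET/W}.
\]
Thus $T\le B\mathcal E/W\le\mathcal E/2$, and so $\mathcal E\le2z\le4a$. \hfill$\square$

\medskip
\noindent\textit{Proof of Theorem~\ref{t:exact}.} Take $M=\lceil L^\theta\rceil$ in Lemma~\ref{l:cuts}, and assume $\eta<\beta$ without loss of generality. By Theorem~\ref{t:gap}, w.h.p.\ $4M\zeta/\Delta\le L^{-\beta+\eta}$. This event does not depend on $D$ or $W$.

By Eq.~\eqref{m1}, $\Var N_D\le M\zeta/(2\Delta)\le1/4$. An integer-valued variable takes its most likely value with probability at least $1-2\Var$, because two independent copies differ with probability at most $2\Var$. Let $q$ be that value for $N_D$, so that $\|P\psi\|^2\ge1/2$.

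Set $\phi=P\psi/\|P\psi\|$. Only exchanges on the cuts change $N_D$, so Eq.~\eqref{gs} gives $a\le M\zeta$. Since $\tilde A$ equals $\Ht_{D,W}$ up to a constant, Lemma~\ref{l:exact} yields an eigenstate $u$ with
\[
1-|\langle u,\psi\rangle|^2\le\frac{\langle u,Au\rangle}\Delta\le\frac{4M\zeta}\Delta\le L^{-\beta+\eta}.
\]
This holds for every unit vector of the eigenspace. None of them is orthogonal to $\psi$, so the eigenvalue is nondegenerate.

Now let $D$ satisfy Eq.~\eqref{typ}. Since $|q-\langle N_D\rangle|\le1$, the values of $\epsilon$ for $u$ and $\psi$ differ by $O(1/L)$. Equation~\eqref{eps} then gives $\epsilon=\frac12+o(1)$. Exactly $d$ levels lie below $u$, where $d$ counts the configurations with $N_D<q$. Each of the two sets $N_D=q\pm1$ contains $\binom{|D|}{q\pm1}\binom{L-|D|}{N-q\mp1}=2^{L-o(L)}$ configurations, which proves the last claim. \hfill$\square$

\medskip
\noindent\textbf{(vi) Lower bounds on the variance}

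Given all heights except $Q_j$, at most two configurations remain. A variance is at least the mean conditional variance, so Eq.~\eqref{parts} gives
\begin{equation}\label{cond}
\sigma^2\ge c_j(v_j-v_{j+1})^2,\qquad c_j=\sum_{\{x,y\}\text{ on bond }j}\frac{\psi(x)^2\psi(y)^2}{\psi(x)^2+\psi(y)^2}.
\end{equation}

\noindent\textit{Proof of Theorem~\ref{t:rigid}.} We bound $c_j$ from below in three steps.

\textit{Step 1: strong fields polarize their spins.} Equation~\eqref{agmon} with $\omega=0$, and its spin-reversed form, give
\[
\langle n_i\rangle\le(h_i-\mu_--1)^{-2},\qquad 1-\langle n_i\rangle\le(\mu_+-h_i-1)^{-2},
\]
whenever the respective bracket is positive. If $\mu_+>4$, the second bound implies $L/2\ge\sum_{h_i\le2}[1-(3-h_i)^{-2}]$. The right side is a sum of independent bounded terms, with mean larger than $L(h+1)/(2h)$. Hence $\mu_+\le4$ w.h.p., and by symmetry $\mu_-\ge-4$. By Lemma~\ref{l:mono}(c), both lie in $[-4,4]$.

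On this event, $\langle n_i\rangle\le1/4$ if $h_i\ge7$, and $\langle n_i\rangle\ge3/4$ if $h_i\le-7$. Put $r=r_j$. Under $\psi^2$, the spins in $[j-r+1,j+r]$ are therefore not all equal with probability at least $1/2$.

\textit{Step 2: choice of a domain wall.} For $d\ge0$ and $s\in\{0,1\}$, consider those of the following events that fit in the chain:
\begin{align*}
\mathcal L_{d,s}&=\{n_{j-d}=1-s,\ n_{j-d+1}=\dots=n_{j+1}=s\},\\
\mathcal R_{d,s}&=\{n_j=\dots=n_{j+d}=s,\ n_{j+d+1}=1-s\}.
\end{align*}
By Step 1, one of the at most $4r$ events with $d<r$ has probability at least $1/(8r)$. Among all the events, choose one that maximizes $4^{-d}\pi$, where $\pi$ is its probability. With $d_*=r+\log_4(8r)$, we have $\pi\ge4^{d-d_*}$ and hence $d\le d_*$. By reflection we may assume that the event is $\mathcal L_{d,s}$.

Only three exchanges can leave this event.
\begin{itemize}
\item The exchange on bond $j-d-1$ leads into $\mathcal L_{d+1,s}$.
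\item The exchange on bond $j-d$ leads into $\mathcal L_{d-1,s}$, or into $\mathcal L_{0,1-s}$ if $d=0$.
\item The exchange on bond $j+1$ leads into $\mathcal L_{0,1-s}$, or into $\mathcal R_{1,1-s}$ if $d=0$.
\end{itemize}
By maximality, each target has probability at most $4\pi$. Let $\phi_0$ be the normalized restriction of $\psi$ to $\mathcal L_{d,s}$. Equation~\eqref{gs} and the Cauchy--Schwarz inequality give
\[
\langle\phi_0,A\phi_0\rangle\le\frac{3\sqrt{4\pi^2}}{2\pi}=3 .
\]

\textit{Step 3: moving the odd spin across the bond.} For $x\in\mathcal L_{d,s}$ and $0\le k\le d+1$, let $x^k$ be $x$ with the spins at $j-d$ and $j-d+k$ exchanged. Define a unit vector by $\phi_k(x^k)=\phi_0(x)$, and $\phi_k=0$ elsewhere. All the $\phi_k$ have the same expectation of $\sum_iX_i$, because the bonds touching $[j-d,j+1]$ contribute zero. Also $U(x^k)-U(x)\le2h+2$. So $\langle\phi_k,A\phi_k\rangle\le2h+5$.

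For $k\ge1$, put $\rho_k=\psi(x^{k-1})/\psi(x^k)$. Let $\mathbb E_0$ denote the average over $x$ with weight $\phi_0^2$. Apply Eq.~\eqref{gs} to $F=\phi_k/\psi$, keeping only the pairs $\{x^k,x^{k-1}\}$. This gives $\mathbb E_0\rho_k\le4h+10=\Lambda-1$.

The configurations $x^d$ and $x^{d+1}$ differ by the exchange on bond $j$. Both have amplitude at least $\psi(x)\prod_{k=1}^{d+1}(1+\rho_k)^{-1}$. Each term of $c_j$ is at least half the smaller of its two weights. Two applications of Jensen's inequality yield
\[
c_j\ge\frac\pi2\,\mathbb E_0\prod_{k=1}^{d+1}(1+\rho_k)^{-2}
\ge\frac\pi2\exp\Bigl[-2\sum_{k=1}^{d+1}\mathbb E_0\ln(1+\rho_k)\Bigr]
\ge\frac\pi2\Lambda^{-2(d+1)}.
\]
Since $\pi\ge4^{d-d_*}\ge\Lambda^{2(d-d_*)}$, we obtain $c_j\ge\frac12\Lambda^{-2(d_*+1)}$. Equation~\eqref{cond} completes the proof. \hfill$\square$

\medskip
\noindent\textit{Lower bounds in Theorems~\ref{t:cov} and~\ref{t:bounded}.} Call a window unmixed if it lacks a field $\ge7$ or lacks a field $\le-7$. Let $Y_r$ count the unmixed windows of $2r$ sites inside the chain. With $p_+=(h+7)/(2h)$, we have $\overline{Y_r}\le2Lp_+^{2r}$. Put
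\[
r_0=\lceil\ln\ln L\rceil,\qquad r_*=r_0+\Bigl\lceil\frac{\ln L}{2\ln(1/p_+)}\Bigr\rceil .
\]
W.h.p.\ $Y_{r_*}=0$, and neither end segment of $r_0$ sites is unmixed. In that case, $r_j>r\ge r_0$ forces $[j-r+1,j+r]$ to be an unmixed window inside the chain. So all $r_j\le r_*$, and
\[
\sum_j\Lambda^{r_j}\le L\Lambda^{r_0}+\sum_{r=r_0}^{r_*-1}\Lambda^{r+1}Y_r .
\]
Because $\Lambda p_+^2>1$, we have $\gamma_+>2$, and the right side has average at most $L\Lambda^{r_0}+2r_*\Lambda^{r_*+1}=L^{\gamma_+/2+o(1)}$. The factor $\Lambda^{\log_4(8r_*)}$ is at most a power of $\ln L$. By Markov's inequality and Theorem~\ref{t:rigid}, w.h.p.\ every $\Ht$ satisfies
\begin{equation}\label{osc}
\sigma^2\ge(\osc v)^2L^{-\gamma_+-\eta},\qquad \osc v=\max_iv_i-\min_iv_i .
\end{equation}

For Theorem~\ref{t:cov}, let $\boldsymbol p$ be a unit vector orthogonal to the null vectors $(1,h_1,\dots,h_L)$ and $(0,1,\dots,1)$. For any constant $c$, it differs from $(0,v_1-c,\dots,v_L-c)$ by a combination of these two vectors. Hence $\sum_i(v_i-c)^2\ge1$. Taking $c$ midway between the extreme values of $v$ gives $(\osc v)^2\ge4/L$. Equation~\eqref{osc} then gives $e_k\ge e_3\ge L^{-1-\gamma_+-\eta}$.

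For Theorem~\ref{t:bounded}, let $\tilde J=1$. With the same $c$, we have $\|\Ht-\Ho\|=\|\sum_i(v_i-c)S_i^z\|\le\frac14L\osc v$. So $\langle\Ht\rangle-E_{\min}\le\frac12L\osc v$. Now pair the sites as $(1,2),(3,4),\dots$, and compare the product of singlets with the product of $S^z=0$ triplets. Their energies differ by $L/2$ for any fields, so $E_{\max}-E_{\min}\ge L/2$. Therefore $\epsilon\le\osc v$, and Eq.~\eqref{osc} gives the converse. \hfill$\square$

\end{document}
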